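\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}[subsubsection]{Theorem}
\newtheorem{Pp}[subsubsection]{Proposition}
\newtheorem{Lm}[subsubsection]{Lemma}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\on}{\operatorname}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\GL}{\on{GL}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Pic}{\on{Pic}}
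\newcommand{\Aut}{\on{Aut}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Per}{\on{Per}}
\newcommand{\gr}{\on{gr}}
\newcommand{\rk}{\on{rk}}
\newcommand{\dv}{\on{div}}
\newcommand{\dimrel}{\on{dim.rel}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\R}{\mathrm{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Fl}{{\mathcal F}l}
\newcommand{\Spr}{{\mathcal S}pr}
\newcommand{\cHom}{{\mathcal H}om}
\newcommand{\wt}{\widetilde}
\newcommand{\iso}{\;\xrightarrow{\sim}\;}

\begin{document}

\title[Linear periods: a short proof]{A short computation of the linear periods of automorphic sheaves for $\GL_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lysenko's formula for the periods along $\GL_n\times\GL_n$ of Laumon's sheaves for $\GL_{2n}$. It rests on one decomposition into cells, and on the fact that $\GL_d\times\GL_{d'}$ has finitely many orbits on the flag variety.
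\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\sssec{} Let $E$ be a local system of rank $2n$ on a smooth projective curve $X$. Laumon's construction produces from $E$ a complex $\cK_E$ on the stack of rank $2n$ bundles with a nonzero twisted section. For irreducible $E$ this complex descends to the automorphic sheaf $\Aut_E$ of \cite{FGV, G}. Lysenko (\cite{L}, Theorem~2.1.2) integrated $\cK_E$ over the bundles $L\oplus L'$ with fixed $\det L$, $\det L'$ and with the section lying in $L$. Up to a shift, the result is the direct image of
\begin{equation}
\label{answer}
(\wedge^2E)^{(d)}\boxtimes E^{(d'-d)}
\end{equation}
under an Abel--Jacobi map. This is the geometric counterpart of the integrals of Bump, Friedberg and Jacquet \cite{BF, FJ}. It is the main result of \cite{L}, where the periods of $\Aut_E$ and a nonvanishing theorem for $\on{GSp}_4$ are deduced from it.

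We reprove this theorem in full, and allow any $E$ of rank at most $2n$. The argument of \cite{L} is the only earlier proof known to us. The recent paper \cite{CDMN} on linear periods treats a different problem, the derived Satake equivalence for $\GL_{p+q}/\GL_p\times\GL_q$.

\sssec{} Here is an outline. The period is an integral over a stack of subsheaves $M^0\subset L\oplus L'$ equipped with a complete flag. The integrand is Laumon's sheaf, evaluated at $(L\oplus L')/M^0$, times an Artin--Schreier sheaf.

\medskip\noindent
{\scshape Step 1)} Regluing by a unipotent cocycle shows that the only flags which contribute are those that generically alternate between $L$ and $L'$.

\medskip\noindent
{\scshape Step 2)} Refine $M^0\subset L\oplus L'$ to a chain of elementary modifications. The fibres over which one integrates then break into cells, all of the same dimension. Each cell either contributes zero, or lies entirely in the locus where $M^0=(M^0\cap L)\oplus(M^0\cap L')$. This dichotomy has three consequences. The integral is concentrated in one degree. It equals a highest direct image from a stack of pairs of torsion sheaves. Finally, the flags in such pairs obey a dimension bound.

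\medskip\noindent
{\scshape Step 3)} Stratify these flags by the finitely many orbits of $\GL_d\times\GL_{d'}$. By the dimension bound, each orbit contributes either zero or an intermediate extension from a dense open subset of $X^{(d)}\times X^{(d'-d)}$. We never need to know what the orbits are. So the answer is determined by its generic value, which is read off from the Springer fibre $\mathbb P^1$.

\sssec{} From \cite{L} we keep the route through pairs of torsion sheaves and the use of highest direct images, a technique already present in \cite{L2}. The regluing in Step~1 is the usual equivariance argument for Whittaker sheaves \cite{FGV2}, and corresponds to the unfolding in \cite{BF}. The cells in Step~2, and the criterion for their contribution to vanish, are adapted from Ng\^o \cite{N}. The link with orbits on the flag variety is pointed out in (\cite{L}, Section~4.5), where a coarser stratification is used. Decomposing by orbits is a familiar device in Springer theory; for spherical subgroups compare \cite{KS, MQYZ}.

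The simplification comes from two observations: Ng\^o's cells detect the splitting of $M^0$, and the resulting dimension bound replaces all the combinatorics of orbits. As a result, the following ingredients of \cite{L} are not used here:
\begin{itemize}
\item Drinfeld's compactification and the description of Whittaker sheaves on its strata (Section~3 there);
\item the geometric Casselman--Shalika formula, the Mirkovi\'c--Vilonen estimates and antistandard Levi subgroups (Section~4.2 and Appendix~A);
\item the twisted IC-sheaf, the separate dimension estimate, and the strata indexed by involutions (Sections~4.3 and 4.4);
\item the decomposition of $\on{Sym}^d(\wedge^2V)\otimes\on{Sym}^{d'-d}V$ (Section~2.4).
\end{itemize}
Apart from the $\ell$-adic formalism, our proof of the main theorem quotes only the two classical properties (L1), (L2) of Laumon's sheaf stated below, and Gabriel's finiteness theorem for Dynkin quivers.

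\sssec{Organization} Section~\ref{S_main} states the main theorem and reduces it to three propositions, one for each step. The first is proved in Section~\ref{S_closed}, the other two in Section~\ref{S_direct}. Section~\ref{S_global} recalls how the periods of $\Aut_E$ follow.

\ssec{Notation}

\sssec{} The ground field $k$ is algebraically closed of characteristic $p>0$. The curve $X$ is smooth, projective and connected, with genus $g$ and canonical bundle $\Omega$. Sheaves are constructible $\Qlb$-sheaves with $\ell\ne p$. Functors are derived, degrees refer to the usual t-structure, and Tate twists are omitted. A complex often keeps its name after $*$-pullback. We write $\cL_\psi$ for the Artin--Schreier sheaf on $\A^1$ given by a nontrivial character $\psi$ of $\mathbb F_p$.

The scheme of effective divisors of degree $d$ is $X^{(d)}$. For a local system $E$ on $X$, the sheaf $E^{(d)}$ on $X^{(d)}$ is the $S_d$-invariant part of the direct image of $E^{\boxtimes d}$.

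\sssec{Laumon's sheaf} Let $\Sh_0^N$ be the stack of torsion sheaves of length $N$ on $X$, with its map $\dv:\Sh^N_0\to X^{(N)}$. Let $\Fl^N$ classify a torsion sheaf of length $N$ with a complete flag of subsheaves. The supports of the successive quotients give a map $\Fl^N\to X^N$. Let $\Spr^N_E$ be the direct image of $E^{\boxtimes N}$ under the proper map $\Fl^N\to\Sh^N_0$. We use the following facts (\cite{La}, 3.3.1 and 3.3.8). The second is a form of the Springer correspondence for $\GL_N$.

\begin{itemize}
\item[(L1)] The complex $\Spr^N_E$ is the intermediate extension of its restriction to the locus where the divisor is reduced. So $S_N$ acts on it. The invariants form Laumon's sheaf $\cL_E=\cL_E^N$, the intermediate extension of $\dv^*E^{(N)}$ from that locus.
\item[(L2)] Let $F$ be a torsion sheaf whose Jordan type at $x\in X$ is the partition $\lambda_x$. Let $\delta$ be the dimension of the variety of complete flags of subsheaves of $F$. The stalk of $\cL_E$ at $F$ lies in degrees $\le 2\delta$. In degree $2\delta$ it is the tensor product of Schur functors $\otimes_x \mathbb S_{\lambda_x}(E_x)$.
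\end{itemize}

For a stack $Y$ over $\Sh_0^N$ put $\wt Y=Y\times_{\Sh^N_0}\Fl^N$. On $Y$, the complex $\cL_E$ is a direct summand of the direct image of $E^{\boxtimes N}$ from $\wt Y$, compatibly with base change.

\sssec{Cohomology with compact support} We use four elementary facts about stacks of finite type.

\begin{itemize}
\item[(H1)] If $\dim Y\le r$ and $\cH$ is a sheaf on $Y$, then $\HH^i_c(Y,\cH)=0$ for $i>2r$. Hence removing a closed substack of dimension $<r$ does not change $\HH^{2r}_c$. For $U\subset Y$ open, removing $\bar U-U$ shows that
$$
0\to \HH^{2r}_c(U,\cH)\to \HH^{2r}_c(Y,\cH)\to \HH^{2r}_c(Y-U,\cH)\to 0
$$
is exact.
\item[(H2)] If $f$ is smooth of relative dimension $r$ and its nonempty fibres are connected, the trace map identifies $\R^{2r}f_!\Qlb$ with the constant sheaf on the image of $f$, extended by zero.
\item[(H3)] Call $Y$ a \emph{cell} if it is obtained from $\on{Spec}k$ by a tower of affine bundles and vector bundle stacks. A cell is irreducible, and $\RG_c(Y,\Qlb)=\Qlb[-2\dim Y]$.
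\item[(H4)] Let $\mu$ be a function on $Y$. Suppose that $\A^1\times Y$ has an automorphism $(t,y)\mapsto(t,y_t)$ with $\mu(y_t)=\mu(y)\pm t$. Then $C=\RG_c(Y,\mu^*\cL_\psi)$ is zero. Indeed, taking the direct image to $\A^1$ shows that $C\otimes\cL_\psi^{\pm1}$ is constant.
\end{itemize}

\section{Main results}
\label{S_main}

\ssec{Local linear periods}

\sssec{} Fix $n\ge1$ and integers $d,d'$ with $N=d+d'\ge0$. Put $m=2n$. Let $\cQ$ classify the following data:
\begin{itemize}
\item an inclusion $M^0\subset M$ of rank $m$ bundles on $X$, with $M/M^0\in\Sh^N_0$;
\item a flag of subbundles $0=M^0_0\subset M^0_1\subset\dots\subset M^0_m=M^0$, with isomorphisms $\gr_iM^0=M^0_i/M^0_{i-1}\cong\Omega^{m-i}$.
\end{itemize}
For $0<i<m$ the extension $M^0_{i+1}/M^0_{i-1}$ has a class in $\HH^1(X,\Omega)=k$. The sum of these classes is a function $\mu:\cQ\to\A^1$.

Let $\cM$ classify a rank $m$ bundle $M$ with a nonzero map $\Omega^{m-1}\to M$, and let $\varphi:\cQ\to\cM$ retain only $M^0_1\subset M$. Laumon's complex on the corresponding component of $\cM$ is
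$$
\cK_E=\varphi_!\cF_E[b],\qquad \cF_E=\cL_E\otimes\mu^*\cL_\psi,\qquad b=mN+(1-g)\sum_{i=1}^{m-1}i^2 .
$$
In \cite{L} it is denoted $\cK^N_{2n,E}$, and $\varphi_!$ is taken in two stages.

Let $\cZ$ classify rank $n$ bundles $L,L'$ of degrees
\begin{equation}
\label{degrees}
\deg L=d+\deg\Omega^{n^2},\qquad \deg L'=d'+\deg\Omega^{n(n-1)},
\end{equation}
together with a nonzero map $\Omega^{m-1}\to L$. Define $\nu_\cZ:\cZ\to\cM$ by $M=L\oplus L'$, and $\pi:\cZ\to\Pic X\times\Pic X$ by $(\det L,\det L')$. Here $\Pic X$ is the Picard stack. The local period is
$$
\Pi^{d,d'}_E=\pi_!\nu_\cZ^*\cK_E[\dimrel(\nu_\cZ)].
$$
By Riemann--Roch, the relative dimension $\dimrel(\nu_\cZ)$ equals $n(g-1)-d'$.

The answer involves the maps
$$
X^{(d)}\times X^{(d'-d)}\xrightarrow{\;i_X\;}X^{(d)}\times X^{(d')}\xrightarrow{\;\epsilon\;}\Pic X\times\Pic X,
$$
where $i_X(D,C)=(D,D+C)$ and $\epsilon(D,D')=(\Omega^{n^2}(D),\Omega^{n(n-1)}(D'))$. The first is the closed immersion onto the locus $D\le D'$.

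\begin{Thm}[cf. \cite{L}, Theorem~2.1.2]
\label{Th_local}
Let $E$ be a local system on $X$. Then $\Pi_E^{d,d'}$ can be nonzero only for $0\le d\le d'$. For such $d,d'$ and $\rk E\le 2n$, there is a canonical isomorphism
$$
\Pi_E^{d,d'}\iso\epsilon_!(i_X)_!\big((\wedge^2E)^{(d)}\boxtimes E^{(d'-d)}\big)[d'].
$$
For $E$ of arbitrary rank, the same holds with (\ref{answer}) replaced by a canonical subsheaf.
\end{Thm}

\ssec{Global linear periods}

\sssec{} Let $E$ be irreducible of rank $2n$, and let $\nu:\Bun_n\times\Bun_n\to\Bun_{2n}$ be the direct sum map. Write $\Per^{d,d'}_E$ for the restriction of
$$
(\det\times\det)_!\nu^*\Aut_E[\dimrel(\nu)]
$$
to the component of $\Pic X\times\Pic X$ given by (\ref{degrees}). Put $\varrho=d+(g-1)(n-2n^2)$.

\begin{Thm}[\cite{L}, Theorem~2.2.2]
\label{Th_global}
i) If $\Per^{d,d'}_E\ne0$, then $0\le d'-d\le 4n(g-1)$.\\
ii) There is an integer $a$ such that every $\Per^{d,d'}_E$ lies in degrees $\le a$. If $d$ is large and $d\le d'$, then $\Per^{d,d'}_E$ and
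$$
\epsilon_!(i_X)_!\big((\wedge^2E)^{(d)}\boxtimes E^{(d'-d)}\big)[d'+\varrho]
$$
have isomorphic truncations $\tau_{\ge a-2\varrho+2}$.
\end{Thm}

\ssec{Plan of the proof of Theorem~\ref{Th_local}}

\sssec{} Let $\cR=\cQ\times_\cM\cZ$. It classifies a point of $\cQ$ with a decomposition $M=L\oplus L'$ as above such that $M_1^0\subset L$. This stack is of finite type. Its map to $\Pic X\times\Pic X$ is again denoted $\pi$. Put
$$
c=\tfrac13(1-g)n(n-1)(4n+1),\qquad r=c+nd+(n-1)d'.
$$
Since $\sum_{i<m}i^2=\frac13n(2n-1)(4n-1)$, we have $b+\dimrel(\nu_\cZ)=2r+d'$. So base change gives
\begin{equation}
\label{period_R}
\Pi^{d,d'}_E=\pi_!(\cF_E|_\cR)[2r+d'].
\end{equation}

\sssec{}
\label{ss_barpi}
Let $e_i$ be the projector of $M$ onto $L$ for odd $i$, and onto $L'$ for even $i$. Consider the condition
\begin{itemize}
\item[$(C_i)$] $e_{i+1}(M^0_i)\subset M^0_{i-1}$ away from the support of $M/M^0$.
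\end{itemize}
It is a closed condition, because it says that the map
$$
\det M^0_{i-1}\otimes M^0_i\to\wedge^iM,\qquad \omega\otimes v\mapsto\omega\wedge e_{i+1}v
$$
vanishes. Let $\cR_j\subset\cR$ be defined by $(C_1),\dots,(C_j)$. Then $\cR=\cR_1\supset\dots\supset\cR_m$. For a point of $\cR_j$ and $i\le j$, away from the support of $M/M^0$ the projectors preserve $M^0_i$, and $e_i$ acts as the identity on $\gr_iM^0$.

On $\cR_m$, choose local sections $v_i$ of $M^0_i$ lifting generators of $\Omega^{m-i}$. The expressions
$$
e_1v_1\wedge e_3v_3\wedge\dots\wedge e_{m-1}v_{m-1},\qquad e_2v_2\wedge e_4v_4\wedge\dots\wedge e_mv_m
$$
define regular maps $\Omega^{n^2}\to\det L$ and $\Omega^{n(n-1)}\to\det L'$. Away from the support of $M/M^0$ these are isomorphisms independent of the lifts. Hence they are independent of the lifts everywhere, and they glue. Their divisors of zeros $D,D'$ define a morphism
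$$
\bar\pi:\cR_m\to X^{(d)}\times X^{(d')}\qquad\text{with}\qquad\epsilon\bar\pi=\pi|_{\cR_m}.
$$
In particular $\cR_m$ is empty unless $d,d'\ge0$.

\begin{Pp}
\label{Pp_A}
The restriction map $\pi_!(\cF_E|_\cR)\to\pi_!(\cF_E|_{\cR_m})$ is an isomorphism.
\end{Pp}

\sssec{} Now assume $d,d'\ge0$. Let $\cS=\Sh_0^d\times\Sh_0^{d'}$, regarded as a stack over $\Sh^N_0$ via $(F,F')\mapsto F\oplus F'$. Let $^{\le n}\cS\subset\cS$ be the open substack where $F$ and $F'$ are each locally generated by $n$ sections. Let $f=\dv\times\dv:\cS\to X^{(d)}\times X^{(d')}$, and let $\tilde f$ be its composition with $\wt\cS\to\cS$. Define the sheaves
$$
\cG_E=\R^{-2d'}f_!\cL_E,\qquad {}^{\le n}\cG_E=\R^{-2d'}(f|_{^{\le n}\cS})_!\cL_E .
$$
Call a pair $(F,F')$ \emph{interlaced} if there are effective divisors $C_1\ge C_2\ge\cdots$ with
\begin{equation}
\label{interlaced}
F'\cong\cO_{C_1}\oplus\cO_{C_3}\oplus\cdots,\qquad F\cong\cO_{C_2}\oplus\cO_{C_4}\oplus\cdots .
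\end{equation}
This implies $\dv F\le\dv F'$.

\begin{Pp}
\label{Pp_B}
i) Each fibre of $\tilde f$ has dimension $\le -d'$. The part of it where $(F,F')$ is not interlaced has dimension $<-d'$.\\
ii) There is a canonical isomorphism $\bar\pi_!\cF_E[2r]\cong{}^{\le n}\cG_E$.
\end{Pp}

\begin{Pp}
\label{Pp_C}
i) If $d>d'$ then $\cG_E=0$. If $d\le d'$ then canonically $\cG_E\cong(i_X)_!((\wedge^2E)^{(d)}\boxtimes E^{(d'-d)})$.\\
ii) The natural map $^{\le n}\cG_E\to\cG_E$ is injective. It is bijective when $\rk E\le2n$.
\end{Pp}

By (\ref{period_R}) and Propositions~\ref{Pp_A} and \ref{Pp_B}, the period $\Pi^{d,d'}_E$ is zero if $d$ or $d'$ is negative, and is $\epsilon_!({}^{\le n}\cG_E)[d']$ otherwise. So Proposition~\ref{Pp_C} completes the proof of Theorem~\ref{Th_local}.

\section{Reduction to a closed substack}
\label{S_closed}

In this section we prove Proposition~\ref{Pp_A}. Fix $1\le j<m$. We must show that $\cR_j-\cR_{j+1}$ contributes zero. Since $\cL_E$ is a summand of $\Spr^N_E$, it is enough to show that $\mu^*\cL_\psi$ has zero $!$-direct image under
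\begin{equation}
\label{map_unfold}
\wt\cR_j-\wt\cR_{j+1}\to\Pic X\times\Pic X\times X^N .
\end{equation}
A point of $\wt\cR$ is a point of $\cR$ with a chain $M^0\subset M^1\subset\dots\subset M^N=M$ whose successive quotients have length one.

\sssec{} For a $k$-point of $\wt\cR_j-\wt\cR_{j+1}$ put
$$
P=e_jM,\qquad A=M^0_j\cap P,\qquad B=(P/e_jM^0_j)/\text{torsion}.
$$
The inclusion $A\subset M_j^0$ and the projector $e_j$ induce maps
$$
\iota:A\to\gr_jM^0=\Omega^{m-j},\qquad \kappa:\Omega^{m-j-1}=\gr_{j+1}M^0\to B .
$$
The first is nonzero because $(C_j)$ holds. The second is nonzero because $(C_{j+1})$ fails. So the map $\cHom(B,A)\to\Omega$, $u\mapsto\iota u\kappa$, has torsion cokernel, and
\begin{equation}
\label{surj}
\HH^1(X,\cHom(B,A))\to\HH^1(X,\Omega)\quad\text{is surjective.}
\end{equation}

A local section $u$ of $\cHom(B,A)$ gives an endomorphism
$$
\hat u:M\xrightarrow{e_j}P\to B\xrightarrow{u}A\subset M.
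$$
It commutes with the projectors, kills $M^0_j$, and has image in $M^0_j$. Therefore $1+\hat u$ preserves $L$, $L'$, all $M^l$ and all $M^0_i$. It acts as the identity on $A$, $B$, $\det L$, $\det L'$, $M/M^0$ and each $\gr_iM^0$. The map $\gr_{i+1}M^0\to\gr_iM^0$ induced by $\hat u$ is $\iota u\kappa$ for $i=j$, and is zero for $i\ne j$.

\sssec{}
\label{ss_flatten}
The bundles $A$ and $B^*$ are the kernels of $e_{j+1}:M^0_j\to M$ and $e_j^*:P^*\to(M^0_j)^*$. Take the flattening stratification of $\wt\cR_j-\wt\cR_{j+1}$ for the two cokernels. Its finitely many strata are given by fixing $\deg A$ and $\deg B$. On each stratum, $A$ and $B$ are vector bundles whose formation commutes with base change. So on a stratum the map (\ref{map_unfold}) factors through the morphism which records, in addition, the quadruple $(A,B,\iota,\kappa)$. Let $Y$ be a fibre of this morphism. It suffices to prove that $\RG_c(Y,\mu^*\cL_\psi)=0$.

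Cover $X$ by two affine open sets. By (\ref{surj}) there is a section $u$ of $\cHom(B,A)$ on their intersection such that $\iota u\kappa$ represents $1\in\HH^1(X,\Omega)$. Given $t\in\A^1$ and a point of $Y$, reglue $M$ along this intersection by $1+t\hat u$. By the properties just listed, all the structures on $M$ reglue, and we get a new point of $Y$. This is an automorphism of $\A^1\times Y$, whose inverse is regluing by $1-t\hat u$. It changes $\mu$ by $\pm t$. Now (H4) applies, and Proposition~\ref{Pp_A} is proved. \qed

\section{Direct image under $\bar\pi$}
\label{S_direct}

Throughout this section $d,d'\ge0$. Proposition~\ref{Pp_B} is proved in Section~\ref{S_cells}, and Proposition~\ref{Pp_C} in Section~\ref{S_highest}.

\ssec{Cells}
\label{S_cells}

\sssec{The split locus}
\label{ss_T}
Let $\cT\subset\cR_m$ be the closed substack where the projectors preserve $M^0$. They then preserve each subbundle $M^0_i$, and $e_i$ acts as the identity on $\gr_iM^0$. So they split the extensions $M^0_{i+1}/M^0_{i-1}$, and $\mu=0$ on $\cT$.

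A point of $\cT$ amounts to two flagged bundles $L^0$, $L'^0$, with graded pieces $\Omega^{m-i}$ for $i$ odd and $i$ even respectively, together with modifications $L^0\subset L$, $L'^0\subset L'$ of colengths $d,d'$. Put $F=L/L^0$ and $F'=L'/L'^0$. This defines $\gamma:\cT\to\cS$ with $f\gamma=\bar\pi|_\cT$.

The pairs of flagged bundles $(L^0,L'^0)$ are built by successive extensions, so they form a cell. Its dimension is
$$
-2\sum_{1\le a<a'\le n}\chi(\Omega^{2(a'-a)})=2(1-g)\sum_{1\le a<a'\le n}\big(4(a'-a)-1\big)=c .
$$
Over the product of this cell with $\cS$, the spaces $\Ext^1(F,L^0)\oplus\Ext^1(F',L'^0)$ form a vector bundle of rank $nN$. The stack $\cT$ is the open part of it where both extensions are locally free. Hence $\gamma$ is smooth of relative dimension $c+nN=r+d'$, its image is $^{\le n}\cS$, and its nonempty fibres are connected.

\sssec{} Fix a $k$-point $(D,D')$ of $X^{(d)}\times X^{(d')}$, and let $Y$ be the fibre of $\wt\cR_m$ over it. For a point of $Y$, let $M_i$ be the saturation of $M^0_i$ in $M$, and put $M^j_i=M_i\cap M^j$. Then
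$$
\gr_iM^j=\Omega^{m-i}(D^j_i)
$$
for effective divisors $D^j_i$, with $D^0_i=0$. In passing from $j-1$ to $j$, exactly one of these divisors changes, say the one with $i=i_j$. It increases by the point $x_j$ that supports $M^j/M^{j-1}$. Call $w=(x_j,i_j)_{1\le j\le N}$ the \emph{type} of the point.

Write $D_i=D^N_i$. The subbundles $M_i$ are stable under the projectors, since they are so generically. They induce flags on $L$ and $L'$, with graded pieces $\Omega^{m-i}(D_i)$ for $i$ odd and $i$ even respectively. By Section~\ref{ss_barpi},
\begin{equation}
\label{DD}
D=D_1+D_3+\dots+D_{m-1},\qquad D'=D_2+D_4+\dots+D_m .
\end{equation}
So only finitely many types occur. Let $Y_w\subset Y$ be the reduced locally closed substack of points of type $w$. On it the degrees of the saturations $M_i^j$ are fixed, so they form families of subbundles, as in Section~\ref{ss_flatten}.

Call $w$ \emph{standard} if $D^j_1\le D^j_2\le\dots\le D^j_m$ for every $j$. The proof of the next lemma follows the pattern of (\cite{N}, Section~3).

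\begin{Lm}
\label{Lm_cells}
Let $w$ be a type satisfying (\ref{DD}).\\
i) The stack $Y_w$ is a cell of dimension $r$.\\
ii) If $w$ is standard, then $Y_w\subset\wt\cT$, and $(F,F')$ is interlaced on $Y_w$.\\
iii) If $w$ is not standard, then $\RG_c(Y_w,\mu^*\cL_\psi)=0$ and $\dim(Y_w\cap\wt\cT)<r$.
\end{Lm}

\begin{proof}
i) To give a point of $Y_w$, first choose the flagged bundles $L,L'$ with the prescribed graded pieces. They form a cell. Then choose $M^{N-1},\dots,M^0$ in this order. The subsheaf $M^{j-1}$ corresponds to a hyperplane in the fibre of $M^j$ at $x_j$ which contains the fibre of $M^j_{i_j-1}$ and does not contain that of $M^j_{i_j}$. These hyperplanes form an affine space of dimension $m-i_j$. So $Y_w$ is a cell of dimension
$$
-\sum_{\substack{i<i'\\ i\equiv i'\ (2)}}\chi\big(\Omega^{i'-i}(D_i-D_{i'})\big)+\sum_i(m-i)\deg D_i .
$$
The constant term is $c$. For $i\in\{2a-1,2a\}$ the coefficient of $\deg D_i$ is $(a-1)-(n-a)+(m-i)$. This is $n$ for odd $i$ and $n-1$ for even $i$. By (\ref{DD}) the total is $r$.

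\smallskip
ii) We show by induction on $j$ that
$$
M^j_i(-D^j_i)\subset M^0\quad\text{for all }i.
$$
This is clear for $j=0$. In the step from $j-1$ to $j$, nothing changes for $i<i_j$. For $i=i_j$ use $M^j_i(-x_j)\subset M^{j-1}_i$. For $i>i_j$ use
$$
M^j_i=M^{j-1}_i+M^j_{i_j}\qquad\text{and}\qquad D^{j-1}_i=D^j_i\ge D^j_{i_j}.
$$

Now split the flags of $L$ and $L'$ locally on $X$, so that $M=\oplus_i\Omega^{m-i}(D_i)$. The case $j=N$ shows that $M^0$ contains $\oplus_i\Omega^{m-i}$. The two subsheaves have the same graded pieces, so they are equal. Hence the projectors preserve $M^0$, and
$$
F\cong\cO_{D_1}\oplus\cO_{D_3}\oplus\dots\oplus\cO_{D_{m-1}},\qquad F'\cong\cO_{D_2}\oplus\cO_{D_4}\oplus\dots\oplus\cO_{D_m}.
$$
This pair is interlaced, with $C_i=D_{m+1-i}$.

\smallskip
iii) Choose $i,j$ and $x\in X$ such that $x$ has greater multiplicity in $D^j_i$ than in $D^j_{i+1}$. Fix the flagged bundles $L,L'$ and the subsheaves $M^j\subset\dots\subset M^N$. It is enough to prove the vanishing on the corresponding fibre of the tower in i), which parametrizes $M^0\subset\dots\subset M^{j-1}$.

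Take a neighbourhood $U$ of $x$ such that $U-x$ misses $D+D'$, the flag of $M^j$ splits over $U$, and there is a $1$-form $\omega$ on $U-x$ with a simple pole of residue $1$ at $x$. By the choice of $x$, multiplication by $\omega$ is a regular map $\gr_{i+1}M^j\to\gr_iM^j$ over $U$. Use a splitting to extend it by zero to an endomorphism $u$ of $M^j|_U$.

For $t\in\A^1$ and $l<j$, replace $M^l$ by $(1+tu)M^l$ over $U$, and leave it unchanged over $X-x$. The type is preserved, so this is an action of $\A^1$ on the fibre. The new $M^0$ is the old one reglued by $1+tu$ along $U-x$. Hence $\mu$ changes by $\pm t\on{Res}_x\omega=\pm t$, and (H4) gives the vanishing.

In particular, by (H3), $\mu$ is not identically zero on $Y_w$. Since $\mu=0$ on $\wt\cT$, the intersection $Y_w\cap\wt\cT$ is a proper closed substack of the irreducible stack $Y_w$.
\end{proof}

\sssec{Proof of Proposition~\ref{Pp_B}}
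i) The statement does not involve $n$, so for this part we may take $n\ge N$. Then $\gamma$ is surjective. So $Y\cap\wt\cT\to\tilde f^{-1}(D,D')$ is smooth and surjective of relative dimension $r+d'$. By Lemma~\ref{Lm_cells}, its source has dimension $\le r$, and the part of the source where $(F,F')$ is not interlaced has dimension $<r$. This gives i).

\smallskip
ii) Put $\cE=E^{\boxtimes N}\otimes\mu^*\cL_\psi$. The first factor is constant on each $Y_w$, and the second is constant on the standard ones. By Lemma~\ref{Lm_cells} and (H3), $\RG_c(Y,\cE)$ is concentrated in degree $2r$.

The open substack $Y-\wt\cT$ is stratified by the $Y_w-\wt\cT$ with $w$ not standard. For these, Lemma~\ref{Lm_cells} iii) and (H1) give
$$
\HH^{2r}_c(Y_w-\wt\cT,\cE)=\HH^{2r}_c(Y_w,\cE)=0.
$$
So the restriction map $\HH^{2r}_c(Y,\cE)\to\HH^{2r}_c(Y\cap\wt\cT,\cE)$ is bijective. This holds for every $(D,D')$. Passing to the summand $\cL_E$ of $\Spr^N_E$, we find that $\bar\pi_!\cF_E[2r]$ is a sheaf, and that restriction to $\cT$ gives an isomorphism
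$$
\bar\pi_!\cF_E[2r]\iso\R^{2r}(f\gamma)_!\cL_E=\R^{2r}f_!(\cL_E\otimes\gamma_!\Qlb).
$$
By i), the complex $f_!(\cL_E\otimes\cH)$ lies in degrees $\le-2d'$ for any sheaf $\cH$ on $\cS$. So the right-hand side only sees the highest cohomology sheaf of $\gamma_!\Qlb$, which is in degree $2r+2d'$. By Section~\ref{ss_T} and (H2), that sheaf is $\Qlb$ on $^{\le n}\cS$, extended by zero. We obtain $^{\le n}\cG_E$. \qed

\ssec{The highest direct image}
\label{S_highest}

\sssec{} Let $\cD$ classify vector spaces $V,V'$ of dimensions $d,d'$ with a complete flag $W_1\subset\dots\subset W_N=V\oplus V'$. Taking global sections of torsion sheaves gives a morphism $\wt\cS\to\cD$.

The stack $\cD$ has finitely many points. Indeed, its objects are representations of the quiver with arrows $W_1\to\dots\to W_N$, $V\to W_N$, $V'\to W_N$. For $N\ge2$ this quiver has Dynkin type $D_{N+2}$, and the case $N\le 1$ is trivial. By Gabriel's theorem \cite{Ga}, a Dynkin quiver has only finitely many representations of each dimension up to isomorphism, over any field.

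For a point $\alpha$ of $\cD$ let $\wt\cS_\alpha\subset\wt\cS$ be the preimage of the corresponding reduced locally closed substack. Let $\ga$ be the algebra of endomorphisms of $V\oplus V'$ that preserve $V$, $V'$ and the flag. Its action on the lines $W_j/W_{j-1}$ is a homomorphism $\ga\to k^N$. The image $\bar\ga$ is a unital subalgebra, so it consists of the functions constant on the blocks of some partition of $\{1,\dots,N\}$. Let $s_\alpha$ be the number of blocks, and let $X_\alpha\cong X^{s_\alpha}$ be the corresponding diagonal in $X^N$.

\begin{Lm}
\label{Lm_orbit}
The map $\wt\cS_\alpha\to X^N$ factors through a smooth surjection $\wt\cS_\alpha\to X_\alpha$ with connected fibres of dimension $-s_\alpha$. The restriction of $\tilde f$ to $\wt\cS_\alpha$ is this surjection followed by a finite map $h_\alpha:X_\alpha\to X^{(d)}\times X^{(d')}$.
\end{Lm}

\begin{proof}
First replace $X$ by $\A^1$. A torsion sheaf is then a vector space with an endomorphism. So $\wt\cS_\alpha$ is the quotient stack $\ga/\ga^\times$, and our map is induced by the linear surjection $\ga\to\bar\ga$. Since $\dim\ga^\times=\dim\ga$, the first assertion follows in this case.

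For general $X$ that assertion is local on $X^N$. Given a point of $X^N$, choose a rational function $\xi$ on $X$ which is regular and \'etale at its coordinates and separates the distinct ones. Over a neighbourhood $U$ of this point, $\xi$ maps the universal divisor $\sum x_j$ isomorphically onto the divisor $\sum\xi(x_j)$ of $\A^1\times U$. A flagged torsion sheaf over $U$ is a module on this divisor. So $\wt\cS_\alpha|_U$ is the pullback of its analogue for $\A^1$ under $\xi:U\to\A^N$. Likewise $X_\alpha\cap U$ is the pullback of $\bar\ga$. This proves the first assertion.

Let $J=\{j\mid V\cap W_j\ne V\cap W_{j-1}\}$. On $\wt\cS_\alpha$ we have $\dv F=\sum_{j\in J}x_j$ and $\dv F'=\sum_{j\notin J}x_j$. These formulas define $h_\alpha$.
\end{proof}

\sssec{Proof of Proposition~\ref{Pp_C} i)}
Compare Lemma~\ref{Lm_orbit} with Proposition~\ref{Pp_B} i). We get $s_\alpha\ge d'$ for all $\alpha$. If $s_\alpha=d'$, then every fibre of $\wt\cS_\alpha\to X_\alpha$ contains an interlaced pair, so $h_\alpha$ lands in the locus $D\le D'$. By (H1) and (H2), the sheaf $\R^{-2d'}\tilde f_!E^{\boxtimes N}$ has a finite filtration with quotients
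\begin{equation}
\label{quotients}
(h_\alpha)_*(E^{\boxtimes N}|_{X_\alpha}),\qquad s_\alpha=d'.
\end{equation}
It contains $\cG_E$ as a direct summand. So $\cG_E=0$ if $d>d'$.

Assume $d\le d'$. Then all these sheaves are supported on $Z=X^{(d)}\times X^{(d'-d)}$, embedded by $i_X$, and we regard them as sheaves on $Z$. Let $\jmath:Z^\circ\to Z$ be the dense open subset where $D'$ is reduced. Consider the class of sheaves $\cH$ on $Z$ for which
$$
\cH\to\R^0\jmath_*\jmath^*\cH
$$
is an isomorphism. It is closed under direct summands. It is also closed under extensions, because $\R^0\jmath_*\jmath^*$ is left exact.

This class contains the direct image of any local system under a finite map $h:X^{d'}\to Z$. Indeed, $Z$ is irreducible of dimension $d'$, so $h^{-1}(Z^\circ)$ is dense, and a local system on a smooth variety is the underived direct image of its restriction to any dense open subset. Therefore the class contains the sheaves (\ref{quotients}), and hence $\cG_E$. It also contains (\ref{answer}). So any isomorphism between $\cG_E$ and (\ref{answer}) over $Z^\circ$ extends uniquely to $Z$.

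Over $Z^\circ$, the sheaves $F$ and $F'$ are line bundles on $D$ and $D'$. So $\cS|_{Z^\circ}$ is the classifying stack of a torus of rank $N$ over $Z^\circ$, with the section $\sigma:(D,D')\mapsto(\cO_D,\cO_{D'})$. The flags in $\cO_D\oplus\cO_{D'}$ form a disjoint union of copies of $(\mathbb P^1)^d$, so $\cL_E$ lies there in degrees $\le 2d$. Since $2d-2N=-2d'$, we get
$$
\jmath^*\cG_E=\cH^{2d}(\sigma^*\cL_E).
$$

To compute this sheaf, consider the open substack of $(\Sh^2_0)^d\times(\Sh^1_0)^{d'-d}$ where the supports are disjoint. On it the direct sum map to $\Sh^N_0$ is \'etale. The pullback of $\cL^N_E$ is $(\cL^2_E)^{\boxtimes d}\boxtimes E^{\boxtimes(d'-d)}$, equivariantly for $S_d\times S_{d'-d}$. Indeed, this is clear where the divisor is reduced, and it extends by (L1).

Along the family $x\mapsto\cO_x\oplus\cO_x$ of sums of two skyscrapers, we have
$$
\cH^2(\Spr_E^2)=E\otimes E\otimes\HH^2(\mathbb P^1).
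$$
The transposition exchanges the two copies of $E$. It acts by $-1$ on $\HH^2(\mathbb P^1)$, because $\cL^2_{\Qlb}$ is the constant sheaf. So the highest cohomology sheaf of $\cL_E^2$ along this family is $\wedge^2E$, in degree $2$.

Thus on the $S_d\times S_{d'-d}$-covering of $Z^\circ$ that orders the points of $D$ and of $D'-D$, the sheaf $\cH^{2d}(\sigma^*\cL_E)$ becomes $(\wedge^2E)^{\boxtimes d}\boxtimes E^{\boxtimes(d'-d)}$. All the factors sit in even degrees, so the group permutes them without signs. Descending to $Z^\circ$ gives the required isomorphism with (\ref{answer}). \qed

\sssec{Proof of Proposition~\ref{Pp_C} ii)}
Apply (H1) to the fibres of $\tilde f$ and pass to the summand $\cL_E$. This shows that $^{\le n}\cG_E\to\cG_E$ is injective, and that the stalk of its cokernel at $(D,D')$ is
$$
\HH^{-2d'}_c\big(f^{-1}(D,D')-{}^{\le n}\cS,\ \cL_E\big).
$$
The stack appearing here has finitely many points $(F,F')$. For one of them, let $G=\Aut F\times\Aut F'$, and let $\delta$ be the dimension of the variety of complete flags in $F\oplus F'$. By (L2), the complex $\RG_c(BG,\cL_E)$ lies in degrees $\le2(\delta-\dim G)$. The number $\delta-\dim G$ is the dimension of the preimage of $BG$ in $\wt\cS$. By Proposition~\ref{Pp_B} i), the point can therefore contribute in degree $-2d'$ only if $(F,F')$ is interlaced and $\cH^{2\delta}(\cL_E)$ is nonzero at $F\oplus F'$.

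If $(F,F')$ is interlaced and lies outside $^{\le n}\cS$, then $C_{2n+1}\ne0$ in (\ref{interlaced}). At a point $x$ of $C_{2n+1}$, the Jordan type $\lambda_x$ of $F\oplus F'$ has more than $2n$ parts. When $\rk E\le 2n$ this forces $\mathbb S_{\lambda_x}(E_x)=0$. By (L2) no point contributes, and the cokernel is zero. \qed

\medskip
This completes the proof of Theorem~\ref{Th_local}.

\section{Proof of Theorem~\ref{Th_global}}
\label{S_global}

This deduction is the one in (\cite{L}, Section~5). We include it for completeness.

\sssec{} We need three properties of $\Aut_E$, established in \cite{FGV, G}.
\begin{itemize}
\item[(a)] For $N\ge0$, its pullback to $\cM$, shifted by the relative dimension, is $\cK_E$.
\item[(b)] For $x\in X$, its pullback under $M\mapsto M(x)$ is $\Aut_E\otimes\det E_x$.
\item[(c)] In large degree it vanishes outside the open substack of finite type given by $\Ext^1(\Omega^{m-1},M)=0$. This follows from cuspidality and (\cite{FGV}, Lemma~3.3).
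\end{itemize}
By (b), the complexes $\Per_E^{d,d'}$ and $\Per_E^{d+n,d'+n}$ are isomorphic after a translation of $\Pic X\times\Pic X$. So we may take $d,d'$ large. Then (c) shows that each $\Per_E^{d,d'}$ is bounded above.

\sssec{} Over the locus where $\Ext^1(\Omega^{m-1},L\oplus L')=0$, the stack $\cZ$ is the complement of the zero section in a vector bundle of rank $\varrho$. By (a) and (c), for $N$ large we get an exact triangle
\begin{equation}
\label{triangle}
\Pi^{d,d'}_E[\varrho]\to\Per_E^{d,d'}\to\Per_E^{d,d'}[2\varrho].
\end{equation}
If $d>d'$, the first term vanishes by Theorem~\ref{Th_local}. Since $\varrho>0$ and $\Per_E^{d,d'}$ is bounded above, it follows that $\Per_E^{d,d'}=0$. Exchanging $L$ and $L'$ replaces $d'-d$ by $4n(g-1)-(d'-d)$. This proves i).

By i), only finitely many pairs $(d,d')$ modulo $(n,n)$ give a nonzero period, so there is a common upper bound $a$ for the degrees. The last term of (\ref{triangle}) then lies in degrees $\le a-2\varrho$. So the first arrow becomes an isomorphism after applying $\tau_{\ge a-2\varrho+2}$, and ii) follows from Theorem~\ref{Th_local}. \qed

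\end{document}
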